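\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{(a)}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\cft}{{c\mathrm{ft}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cHom}{\mathcal{H}\mathnormal{om}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
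\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\I}[1]{{\textstyle\int_{#1}}\,}
\numberwithin{equation}{section}

\begin{document}
\title{Kernels and the relative Lefschetz-Verdier formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the relative Lefschetz-Verdier theorem of Lu and
Zheng, under the same hypotheses. One of the two correspondences is
represented by a kernel, and the formula follows from the uniqueness of
kernels by a diagram of three squares. The argument takes place in ordinary
derived categories and requires neither dualizable objects nor the
functoriality of categorical traces.
\end{abstract}

\section*{Introduction}
The Lefschetz-Verdier formula of \cite[III]{SGA5} says that, over a field,
the pairing of two cohomological correspondences commutes with proper
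pushforward. Its properness hypotheses were weakened by Varshavsky
\cite{Var} and Zheng \cite{six}, and Yang and Zhao \cite{YZ} obtained a
version over smooth bases. The purpose of this note is to give a direct proof
of the following general form, due to Lu and Zheng \cite[Theorem 0.1]{LZ}.

\begin{theorem}\label{t.main}
Fix a Noetherian scheme $S$ and a Noetherian commutative ring $\Lambda$
killed by an integer invertible on $S$. Consider a commutative diagram of
separated $S$-schemes of finite type
\begin{equation}\label{e.main}
\xymatrix{X\ar[d]_{f} & C\ar[l]_{c_X}\ar[d]^{p}\ar[r]^{c_Y} & Y\ar[d]^{g} & D\ar[l]_{d_Y}\ar[r]^{d_X}\ar[d]^{q} & X\ar[d]^{f}\\
X' & C'\ar[l]\ar[r] & Y' & D'\ar[l]\ar[r] & X'}
\end{equation}
in which $p$ and $D\to D'\times_{Y'}Y$ are proper. Let $u\colon c_X^*L\to
c_Y^!M$ and $v\colon d_Y^*M\to d_X^!L$ be morphisms, where $L\in
\sD_\cft(X,\Lambda)$ and $M\in\sD(Y,\Lambda)$, and suppose that $L$ and
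$f_!L$ are both locally acyclic over $S$. Then the induced morphism $s\colon
C\times_{X\times_S Y}D\to C'\times_{X'\times_S Y'}D'$ is proper, and the
pushforwards $u'=(f,p,g)_!u$ and $v'=(g,q,f)_!v$ satisfy
\[s_*\langle u,v\rangle=\langle u',v'\rangle.\]
\end{theorem}

The subscript $\cft$ stands for constructible cohomology and finite
tor-dimension. The complex $M$ may be unbounded, and $f$ and $g$ need not be
proper.

\begin{remark}
The earlier proofs are of two kinds. Those in \cite{SGA5}, \cite{Var},
\cite{six} and \cite{YZ}, which concern more special bases, check long series
of compatibilities among the six operations. Lu and Zheng instead build a
symmetric monoidal $2$-category of cohomological correspondences, show that
$(X,L)$ is dualizable in it, and use the symmetry and the functoriality of
traces, the latter in a form adapted to non-proper $f$. Their method has been
carried over to v-stacks \cite{HKW} and recently to rigid spaces \cite{AY}.
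For other uses of categorical traces in this subject, see \cite{Cis} and
\cite{GV}.
\end{remark}

Our proof rests on an asymmetric choice: although the hypothesis is on $L$,
we dualize only $M$. One reduces at once to the case where $M$ is bounded and
constructible. Local acyclicity then implies that $v$ has a unique
\emph{kernel} $\zeta\colon d_!\Lambda\to L\boxtimes_S M^\vee$, where
$d=(d_X,d_Y)$ and $M^\vee$ is the relative Verdier dual. The pairing is
obtained by evaluating $u$ on $\zeta$. Now push the kernel of $v$ forward to
$X'\times_S Y$, and pull the kernel of $v'$ back to $X'\times_S Y$. Both
represent $v'$, so they agree by uniqueness. Integrating this equality over
$C$ gives the theorem. We do not need coevaluation maps, biduality, the
symmetry of the pairing, or any $2$-category, and the non-proper case needs
no separate treatment. The formalism of \cite{LZ} appears only in Remark
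\ref{r.compare}, which checks that our pairing is the one defined there.

Several ingredients are borrowed. Viewing a correspondence as a section of an
external product goes back to \cite[III]{SGA5}; see also \cite{AS} and
Varshavsky's trace map \cite[Section 1.2]{Var}. Complexes on products are
used as integral kernels in \cite{BP} and, in connection with local
acyclicity, in \cite{FS}. Changing $X$ and $Y$ one at a time is a device of
\cite[Proposition 8.11]{six}, also used in \cite{LZ}. The existence and
uniqueness of kernels (Proposition \ref{p.kernel}) is a form of the K\"unneth
formula \cite[Proposition 2.5]{LZ}, which we prove by a shorter arrangement
of the same d\'evissage. Beyond \cite{SGA4}, we rely on the same results on
local acyclicity as \cite{LZ} does, chiefly theorems of Gabber and Illusie.
They are stated in Subsection \ref{ss.kernel}.

Section \ref{s.1} sets up the notation and constructs kernels. Section
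\ref{s.2} defines the pairing and proves Theorem \ref{t.main}.

\section{Kernels}\label{s.1}
We fix notation for direct images with proper support in Subsection
\ref{ss.int}. In Subsection \ref{ss.contr} we attach a morphism to every
kernel, and in Subsection \ref{ss.kernel} we show that this is a bijection
under local acyclicity.

Throughout, $S$ and $\Lambda$ are as in Theorem \ref{t.main}. Except in the
definition of local acyclicity, schemes are separated and of finite type over
$S$. Unmarked products and external tensor products are over $S$. All
functors are derived, and $\sD(X)=\sD(X,\Lambda)$ is the unbounded derived
category of \'etale sheaves. Recall that $f_!$ preserves $\sD^b_c$ and
$\sD_\cft$ for every morphism $f$ \cite[XVII 5.2.10, 5.3.6]{SGA4}.

\subsection{Integration}\label{ss.int}

\begin{notation}
For $e\colon E\to T$ we write $\I{E/T}=e_!$, and we put $\I{E}=\I{E/S}$. The
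integral sign applies to the whole tensor product on its right. Pullbacks
along evident morphisms are omitted.
\end{notation}

Composition, base change, and the projection formula read
\begin{equation}\label{e.rules}
\begin{gathered}
\I{E/T}\I{E_1/E}G=\I{E_1/T}G,\qquad
\bigl(\I{E/T}G\bigr)\big|_{T_1}=\I{E\times_T T_1/T_1}G,\\
\bigl(\I{E/T}G\bigr)\otimes H=\I{E/T}G\otimes H\qquad (H\in\sD(T)).
\end{gathered}
\end{equation}
We write these natural isomorphisms as equalities. They are transitive and
compatible with one another and with the constraints of $\otimes$. In
particular, the K\"unneth isomorphism
\[\bigl(\I{E_1/T}G_1\bigr)\otimes\bigl(\I{E_2/T}G_2\bigr)=\I{E_1\times_T E_2/T}G_1\otimes G_2\]
may be obtained by integrating either factor first. See \cite[XVII 5.1, 5.2,
5.4]{SGA4} or \cite[Section 2]{six}.

For a proper $T$-morphism $r\colon E_1\to E$ and $G\in\sD(E)$, the unit $G\to
r_*r^*G=r_!r^*G$ induces the \emph{restriction}
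\[\res_r\colon\I{E/T}G\to\I{E_1/T}G.\]
It is natural in $G$ and transitive in $r$. Under \eqref{e.rules},
integrating $\res_r$ further or tensoring it with a complex on $T$ gives
$\res_r$ again, and pulling it back to $T_1$ gives restriction along the base
change of $r$. This holds because, for a proper morphism, the isomorphisms
\eqref{e.rules} are the ones defined by adjunction.

Let $K_Y$ be the $!$-pullback of $\Lambda_S$ to $Y$, and put
$M^\vee=R\cHom(M,K_Y)$ for $M\in\sD(Y)$. Then $M^\vee$ represents the functor
$N\mapsto\Hom(\I{Y}N\otimes M,\Lambda)$, with universal element
\[\ev_M\colon\I{Y}M^\vee\otimes M\to\Lambda.\]
Likewise $H^0(F,K_F)=\Hom(\I{F}\Lambda,\Lambda)$. For $s\colon F\to F'$
proper, the pushforward $s_*\colon H^0(F,K_F)\to H^0(F',K_{F'})$ is
$\alpha\mapsto\alpha\circ\res_s$.

For $g\colon Y\to Y'$, define $\kappa\colon g^*(g_!M)^\vee\to M^\vee$ by the
condition
\begin{equation}\label{e.kappa}
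\ev_M\circ\I{Y}(\kappa\otimes\id_M)=\ev_{g_!M}
\quad\text{on}\quad
\I{Y}g^*(g_!M)^\vee\otimes M=\I{Y'}(g_!M)^\vee\otimes g_!M.
\end{equation}
Its adjoint is the usual isomorphism $(g_!M)^\vee\simeq g_*M^\vee$.

\subsection{Contraction}\label{ss.contr}
Let $L\in\sD(X)$ and $M\in\sD(Y)$.

\begin{construction}
The \emph{contraction} of a morphism $\chi\colon G\to L\boxtimes M^\vee$ in
$\sD(X\times Y)$ is the composite
\[\chi^\flat\colon\I{X\times Y/X}G\otimes M\xrightarrow{\chi}
\I{X\times Y/X}L\otimes M^\vee\otimes M
=L\otimes\I{Y}M^\vee\otimes M\xrightarrow{\id\otimes\ev_M}L.\]
We say that $\chi$ is a \emph{kernel} of $\chi^\flat$.
\end{construction}

\begin{lemma}\label{l.contr}\leavevmode
\begin{enumerate}
\item Let $f\colon X\to X'$ and $a=f\times\id_Y$. For $\chi\colon G\to
    L\boxtimes M^\vee$, the contraction of $a_!\chi\colon a_!G\to
    f_!L\boxtimes M^\vee$ is $f_!(\chi^\flat)$.
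\item Let $g\colon Y\to Y'$ and $b=\id_X\times g$. For $\chi'\colon G'\to
    L\boxtimes(g_!M)^\vee$, the contraction of $(\id\boxtimes\kappa)\circ
    b^*\chi'\colon b^*G'\to L\boxtimes M^\vee$ is $\chi'^\flat$.
\end{enumerate}
\end{lemma}

Here the sources are identified by the projection formulas for $a$ and $b$:
\[\I{X'\times Y/X'}a_!G\otimes M=f_!\I{X\times Y/X}G\otimes M,\quad
\I{X\times Y/X}b^*G'\otimes M=\I{X\times Y'/X}G'\otimes g_!M.\]

\begin{proof}
These identifications are natural in $G$ and $G'$, so we may take $\chi$ and
$\chi'$ to be identities. Then both morphisms in (a) are
$\id_{f_!L}\otimes\ev_M$, and (b) is \eqref{e.kappa} tensored with $L$.
\end{proof}

\subsection{Existence and uniqueness of kernels}\label{ss.kernel}
A complex $L$ on $X$ is \emph{locally acyclic} over $S$ if
$L_x\xrightarrow{\sim}R\Gamma(X_{(x)}\times_{S_{(x)}}t,L)$ whenever $x$ is a
geometric point of $X$ and $t$ an algebraic geometric point of $S_{(x)}$. It
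is \emph{strongly} locally acyclic if this remains true after tensoring $L$
with any $\Lambda$-module. We use the following published results.
\begin{itemize}
\item (Gabber; see \cite[Corollary 6.6, Lemma 4.7]{LZdual}.) If
    $L\in\sD_\cft(X)$ is locally acyclic over $S$, then for every $Y$ its
    pullback to $X\times Y$ is strongly locally acyclic over~$Y$.
\item (Illusie \cite[Th.\ finitude, App., Proposition 2.10]{SGA4d}.) Let
    $h\colon Z\to Y$ be a morphism and let $G\in\sD_\cft(Z)$ be strongly
    locally acyclic over $Y$. For an open immersion $j\colon U\to Y$ and
    $N\in\sD^+(U)$, the canonical morphism $G\otimes h^*j_*N\to
    j_{Z*}(j_Z^*G\otimes h_U^*N)$ is invertible, where $j_Z$ and $h_U$
    denote the base changes.
\end{itemize}
For $L\in\sD_\cft(X)$ locally acyclic over $S$, $g\colon Y\to Y'$
quasi-finite, and $N\in\sD^+(Y)$, it follows that
\begin{equation}\label{e.bc}
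L\boxtimes g_*N\xrightarrow{\sim}(\id_X\times g)_*(L\boxtimes N).
\end{equation}
Indeed, by Zariski's main theorem we may assume that $g$ is an open
immersion, where the two results apply, or finite, where $g_*=g_!$ and
\eqref{e.rules} applies.

\begin{prop}\label{p.kernel}
Let $L\in\sD_\cft(X)$ be locally acyclic over $S$, let $M\in\sD^b_c(Y)$, and
let $G\in\sD(X\times Y)$. Then every morphism $\I{X\times Y/X}G\otimes M\to
L$ has a unique kernel $G\to L\boxtimes M^\vee$.
\end{prop}

\begin{proof}
Under adjunction, contraction is composition with the canonical morphism
\[\theta_M\colon L\boxtimes M^\vee\to H_M:=R\cHom(\pr_Y^*M,\pr_X^!L).\]
Call $M$ \emph{good} if $\theta_M$ is invertible. For $g\colon Y\to Y'$ and
$b=\id_X\times g$, the projection formula gives $H_{g_!M}\simeq b_*H_M$, and
Lemma \ref{l.contr} (b) identifies $\theta_{g_!M}$ with
\[L\boxtimes g_*M^\vee\to b_*(L\boxtimes M^\vee)\xrightarrow{b_*\theta_M}b_*H_M.\]
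By \eqref{e.bc}, if $g$ is quasi-finite and $M$ is good, then $g_!M$ is good.
The converse holds if $g$ is an immersion, since then $b^*b_*\simeq\id$.

To prove that $M$ is good, we may assume that it is a constructible sheaf. By
\cite[IX 2.7]{SGA4}, it has a left resolution by finite sums of sheaves
$j_!\Lambda_U$, where $j\colon U\to Y$ is \'etale and $U$ is an affine scheme
lying over an affine open of $S$. The source and target of $\theta$ are
triangulated functors of $M$. They carry $\sD^{\le-n}$ into $\sD^{\ge n-n_0}$
for a constant $n_0$, because $L$ has finite tor-dimension and $K_Y$ and
$\pr_X^!L$ are bounded below. Hence $\theta_M$ can be computed in any given
degree from a finite piece of the resolution. It therefore suffices to show
that each $\Lambda_U$ is good.

If $Y$ is smooth over $S$, so is $U$, and $\theta_{\Lambda_U}\colon
L\boxtimes K_U\to\pr_X^!L$ is invertible by Poincar\'e duality and the
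compatibility of the trace map with base change \cite[XVIII 2.9,
3.2.5]{SGA4}. This proves the proposition for smooth $Y$. In general, choose
an immersion $i\colon U\to\mathbb{A}^k_S$. Then $i_!\Lambda_U$ is good by the
smooth case, and so $\Lambda_U$ is good.
\end{proof}

\section{The relative Lefschetz-Verdier formula}\label{s.2}
We express the pairing through kernels in Subsection \ref{ss.pair} and prove
Theorem \ref{t.main} in Subsection \ref{ss.proof}. By adjunction, we regard
the cohomological correspondences of the theorem as morphisms
\[u\colon\I{C/Y}L\to M,\qquad v\colon\I{D/X}M\to L.\]

\subsection{The pairing}\label{ss.pair}
Let $L\in\sD_\cft(X)$ be locally acyclic over $S$. Put
\[Z=X\times Y,\qquad F=C\times_Z D,\qquad B=\I{D/Z}\Lambda,\qquad P=L\boxtimes M^\vee.\]

\begin{construction}\label{c.pair}
Suppose first that $M\in\sD^b_c(Y)$. Since $\I{D/X}M=\I{Z/X}B\otimes M$, the
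morphism $v$ has a unique kernel $\zeta_v\colon B\to P$. The morphism $u$
defines a linear form
\[\tau_u\colon\I{C}P=\I{Y}\bigl(\I{C/Y}L\bigr)\otimes M^\vee
\xrightarrow{u}\I{Y}M\otimes M^\vee\xrightarrow{\ev_M}\Lambda.\]
The \emph{pairing} $\langle u,v\rangle\in H^0(F,K_F)$ is the composite
\begin{equation}\label{e.pair}
\I{F}\Lambda=\I{C}B\xrightarrow{\zeta_v}\I{C}P\xrightarrow{\tau_u}\Lambda.
\end{equation}

Let $\phi\colon M_1\to M_2$ be a morphism in $\sD^b_c(Y)$, and let
$u\colon\I{C/Y}L\to M_1$ and $v\colon\I{D/X}M_2\to L$. Write $v\phi$ for
$v\circ\I{D/X}\phi$. The transpose $\phi^\vee$ is characterized by
$\ev_{M_1}\circ\I{Y}(\phi^\vee\otimes\id)=\ev_{M_2}\circ\I{Y}(\id\otimes\phi)$.
Hence $\zeta_{v\phi}=(\id\boxtimes\phi^\vee)\circ\zeta_v$ and $\tau_{\phi
u}=\tau_u\circ\I{C}(\id\boxtimes\phi^\vee)$, so that
\begin{equation}\label{e.nat}
\langle\phi u,v\rangle=\langle u,v\phi\rangle.
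\end{equation}
In particular $\langle u,v\rangle=\langle\id_{M_0},vu\rangle$, where
$M_0=\I{C/Y}L$. As $M_0$ always lies in $\sD^b_c(Y)$, we take this formula as
the definition of $\langle u,v\rangle$ for arbitrary $M\in\sD(Y)$. Then
\eqref{e.nat} holds for every morphism $\phi$ of $\sD(Y)$, both sides being
$\langle\id_{M_0},v\phi u\rangle$.
\end{construction}

\begin{remark}\label{r.compare}
This is the pairing of \cite[Notation 2.20]{LZ}. There, cohomological
correspondences are the morphisms of a symmetric monoidal $2$-category with
unit $1=(S,\Lambda)$ and product $\boxtimes$, the object $V=(X,L)$ has a dual
$V^*$, and the pairing is defined as $\tr(v\circ u)$. Replacing $(u,v)$ by
$(\id_{M_0},vu)$ does not change $v\circ u$, so for the comparison we may
assume $M\in\sD^b_c(Y)$.

Put $N=(Y,M^\vee)$. Then $\zeta_v$ is a morphism $z\colon 1\to V\otimes N$
supported on $D$, $\ev_M$ is a morphism $e\colon N\otimes(Y,M)\to1$ supported
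on the diagonal of $Y$, and $\tau_u$ is the morphism
$t=e\circ(\id_N\otimes u)\colon N\otimes V\to1$ supported on $C$. The
equation $\zeta_v^\flat=v$ says that $v\simeq(\id_V\otimes
e)\circ(z\otimes\id)$, whence $v\circ u\simeq(\id_V\otimes
t)\circ(z\otimes\id_V)$. Thus $\tr(v\circ u)$ is obtained from
\[z\otimes\coev_V\colon 1\to V\otimes N\otimes V\otimes V^*\]
by applying $\ev_V$ to the outer factors and $t$ to the inner ones. By the
triangle identity, $\ev_V$ cancels $\coev_V$. What remains is
$1\xrightarrow{z}V\otimes N\simeq N\otimes V\xrightarrow{t}1$, which is
\eqref{e.pair}. On supports, these isomorphisms are the canonical
identifications of fiber products, so the two classes in $H^0(F,K_F)$ are
equal.
\end{remark}

\subsection{Pushforward}\label{ss.proof}
We now place ourselves in the situation of Theorem \ref{t.main} and put
$L'=f_!L$ and $M'=g_!M$.

\begin{construction}\label{c.push}
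The morphism $r_D=(q,d_Y)\colon D\to D'\times_{Y'}Y$ is proper by hypothesis.
So is $r_C=(p,c_X)\colon C\to C'\times_{X'}X$, which is the closed immersion
$\gamma=(\id,c_X)\colon C\to C\times_{X'}X$ followed by a base change of $p$.
The pushforwards of $u$ and $v$ are defined, as in \cite[Construction
2.10]{LZ}, by
\begin{align*}
u'&\colon\I{C'/Y'}L'=\I{C'\times_{X'}X/Y'}L\xrightarrow{\res_{r_C}}\I{C/Y'}L\xrightarrow{g_!u}M',\\
v'&\colon\I{D'/X'}M'=\I{D'\times_{Y'}Y/X'}M\xrightarrow{\res_{r_D}}\I{D/X'}M\xrightarrow{f_!v}L'.
\end{align*}
For a morphism $\phi$ of $\sD(Y)$, naturality gives $(\phi u)'=(g_!\phi)u'$
and $(v\phi)'=v'(g_!\phi)$ whenever these are defined.
\end{construction}

\begin{proof}[Proof of Theorem \ref{t.main}]
By the last two identities and \eqref{e.nat}, replacing $(u,v)$ by
$(\id_{M_0},vu)$ changes neither side of the formula. We may therefore assume
that $M$, and hence $M'$, lies in $\sD^b_c$. Define $Z',F',B',P'$ from the
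lower row of \eqref{e.main} as in Subsection \ref{ss.pair}, and let
$\zeta\colon B\to P$ and $\zeta'\colon B'\to P'$ be the kernels of $v$ and
$v'$. Factor $f\times g$ as
\[Z=X\times Y\xrightarrow{\ a\ }W=X'\times Y\xrightarrow{\ b\ }Z'=X'\times Y'.\]
On $W$ we have the morphisms
\begin{gather*}
\beta=\res_{r_D}\colon b^*B'=\I{D'\times_{Y'}Y/W}\Lambda\to\I{D/W}\Lambda=a_!B,\\
\id\boxtimes\kappa\colon b^*P'=L'\boxtimes g^*M'^\vee\to L'\boxtimes M^\vee=a_!P.
\end{gather*}
We claim that
\begin{equation}\label{e.key}
(\id\boxtimes\kappa)\circ b^*\zeta'=a_!\zeta\circ\beta\colon\ b^*B'\to L'\boxtimes M^\vee.
\end{equation}
The contraction of the left-hand side is $v'$, by Lemma \ref{l.contr} (b).
The contraction of $a_!\zeta$ is $f_!v$, by Lemma \ref{l.contr} (a), so that
of the right-hand side is $f_!v\circ\res_{r_D}=v'$. Since $L'$ is locally
acyclic, the claim follows from the uniqueness in Proposition \ref{p.kernel},
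applied to $L'$ and $M$.

We have $C\times_W Z=C\times_{X'}X$. For $G\in\sD(Z)$, pulled back from the
second factor, $\gamma$ thus gives a natural morphism
$\res_\gamma\colon\I{C}a_!G=\I{C\times_W Z}G\to\I{C}G$. Consider the diagram
in $\sD(S)$
\begin{equation}\label{e.three}
\xymatrix@C=3.2em{
\I{C'}B'\ar[r]^{\res_p}\ar[d]_{\zeta'} & \I{C}b^*B'\ar[r]^{\beta}\ar[d]_{b^*\zeta'} & \I{C}a_!B\ar[r]^{\res_\gamma}\ar[d]^{a_!\zeta} & \I{C}B\ar[d]^{\zeta}\\
\I{C'}P'\ar[r]^{\res_p} & \I{C}b^*P'\ar[r]^{\id\boxtimes\kappa} & \I{C}a_!P\ar[r]^{\res_\gamma} & \I{C}P.}
\end{equation}
The middle square commutes by \eqref{e.key}, and the other two by the
naturality of restriction. It remains to identify the rows.

By base change, the terms of the upper row are the integrals of $\Lambda$
over the schemes
\[F'=C'\times_{Z'}D'\longleftarrow C\times_{Z'}D'\longleftarrow C\times_W D\longleftarrow C\times_Z D=F,\]
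and its arrows are the restrictions along the three morphisms shown. These
are base changes of $p$, $r_D$ and $\gamma$, and their composite is $s$.
Hence $s$ is proper and the upper row is $\res_s$.

In the lower row, write $L'=\I{X/X'}L$ and move $\kappa$ past $\res_\gamma$
by naturality. The two restrictions then compose to $\res_{r_C}$, and the row
becomes
\[\I{C'\times_{X'}X}L\otimes M'^\vee\xrightarrow{\res_{r_C}}\I{C}L\otimes g^*M'^\vee\xrightarrow{\kappa}\I{C}L\otimes M^\vee.\]
As $u$ and $\kappa$ act on different tensor factors, \eqref{e.kappa} shows
that the composite of this row with $\tau_u$ is
\[\I{C'\times_{X'}X}L\otimes M'^\vee\xrightarrow{\res_{r_C}}\I{C}L\otimes g^*M'^\vee
\xrightarrow{g_!u}\I{Y'}M'\otimes M'^\vee\xrightarrow{\ev_{M'}}\Lambda.\]
By the definition of $u'$, this is $\tau_{u'}$. Composing \eqref{e.three}
with $\tau_u$, we conclude that
\[s_*\langle u,v\rangle=\tau_u\circ\bigl(\I{C}\zeta\bigr)\circ\res_s
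=\tau_{u'}\circ\I{C'}\zeta'=\langle u',v'\rangle.\qedhere\]
\end{proof}

\begin{thebibliography}{SGA4$\frac12$}
\bibitem[AS]{AS} A.~Abbes and T.~Saito, \emph{The characteristic class and
    ramification of an $\ell$-adic \'etale sheaf}, Invent.\ Math.\
    \textbf{168} (2007), 567--612.
\bibitem[AY]{AY} T.~Abe and H.~Yu, \emph{Open Lefschetz formula with
    coefficients for rigid spaces}, arXiv:2612.36460.
\bibitem[BP]{BP} A.~Braverman and A.~Polishchuk, \emph{Kazhdan-Laumon
    representations of finite Chevalley groups, character sheaves and some
    generalization of the Lefschetz-Verdier trace formula},
    arXiv:math/9810006.
\bibitem[C]{Cis} D.-C.~Cisinski, \emph{Cohomological methods in intersection
    theory}, arXiv:1905.03478.
\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local
    Langlands correspondence}, arXiv:2102.13459.
\bibitem[GV]{GV} D.~Gaitsgory and Y.~Varshavsky, \emph{Local terms for the
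    categorical trace}, arXiv:2012.14257.
\bibitem[HKW]{HKW} D.~Hansen, T.~Kaletha, and J.~Weinstein, \emph{On the
    Kottwitz conjecture for local shtuka spaces}, Forum Math.\ Pi
    \textbf{10} (2022).
\bibitem[LZ1]{LZdual} Q.~Lu and W.~Zheng, \emph{Duality and nearby cycles
    over general bases}, Duke Math.~J.\ \textbf{168} (2019);
    arXiv:1712.10216.
\bibitem[LZ2]{LZ} Q.~Lu and W.~Zheng, \emph{Categorical traces and a relative
    Lefschetz-Verdier formula}, Forum Math.\ Sigma \textbf{10} (2022);
    arXiv:2005.08522.
\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier,
    \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture
    Notes in Math.\ 269, 270, 305, Springer, 1972--1973.
\bibitem[SGA4$\frac12$]{SGA4d} P.~Deligne, \emph{Cohomologie \'etale},
    Lecture Notes in Math.\ 569, Springer, 1977.
\bibitem[SGA5]{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique
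    et fonctions $L$} (L.~Illusie, ed.), Lecture Notes in Math.\ 589,
    Springer, 1977.
\bibitem[V]{Var} Y.~Varshavsky, \emph{Lefschetz-Verdier trace formula and a
    generalization of a theorem of Fujiwara}, Geom.\ Funct.\ Anal.\
    \textbf{17} (2007); arXiv:math/0505564.
\bibitem[YZ]{YZ} E.~Yang and Y.~Zhao, \emph{On the relative twist formula of
    $\ell$-adic sheaves}, Acta Math.\ Sin.\ (Engl.\ Ser.) \textbf{37}
    (2021).
\bibitem[Z]{six} W.~Zheng, \emph{Six operations and Lefschetz-Verdier formula
    for Deligne-Mumford stacks}, Sci.\ China Math.\ \textbf{58} (2015);
    arXiv:1006.3810.
\end{thebibliography}

\end{document}
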